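\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\P{\mathbb{P}}

\begin{document}
\begin{center}
{\Large\bf Poisson Statistics of the Transmission Spectrum\\ of a Two-Dimensional Insulator}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a lattice insulator with fixed disorder, of size $L\times L$ and with leads of full width, we prove that the smallest transfer matrix parameters $z_k$ converge to a Poisson process. The difference $z_2-z_1$ is exponentially distributed on the scale $(L/\ln L)^{1/3}$, and $z_1$ lies below $2L/\xi$ by a term of order $L^{1/3}(\ln L)^{2/3}$. Both prefactors are explicit.
\end{abstract}

\bigskip

Random matrix theory describes a disordered conductor by parameters $0\le z_1\le z_2\le\dots$, which give the conductance as $g=\sum_k\cosh^{-2}(z_k/2)$. In a localized wire their spacing is proportional to the length $L$. In a square sample it grows more slowly. After Muttalib and Klauder \cite{MK} had admitted a non-integer symmetry parameter, Marko\v s \cite{M} studied the ensemble
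\be\label{ens}
P(z)\propto\prod_{i=1}^N z_ie^{-az_i^2/2}\prod_{i<j}|z_i^2-z_j^2|^\beta,\qquad \beta\sim\xi/L .
\ee
For its most probable configuration he obtained
\be\label{old}
z_1={\rm const}\times L/\xi+O(L^{1/3}),\qquad z_2-z_1\propto L^{1/3}.
\ee
His data for the two-dimensional Anderson model gave the exponent $0.31$, while a companion study \cite{M2} described the growth as logarithmic.

The ensemble (\ref{ens}) was postulated, and (\ref{old}) does not describe its typical samples. A common shift of the variables $z_i^2$ changes only the exponential factor, so $\P(z_1>z)=e^{-aNz^2/2}$ for every $\beta$. The exponent $1/3$ is now attributed to directed polymers. Simulations find Tracy--Widom laws for $\ln g$ when at least one lead is narrow, and a dependence on the type of leads \cite{SOP,Swain}. Kotowski and Vir\'ag \cite{KV} proved a Tracy--Widom law for the smallest positive eigenvalue of a hopping model with positive weights.

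Two wide leads pose an extreme value problem, because the current can choose among many channels \cite{RR}. The closest rigorous results concern a single maximum. A term $L^{1/3}(\ln L)^{2/3}$ occurs in the maximal free energy of the critical log-gamma polymer \cite{BCD}. The maximum of the Airy$_1$ process has the analogous growth \cite{BB}, and Chen and Pu \cite{CP} recently proved that its fluctuations are Gumbel. To our knowledge, the law of $z_2-z_1$ in a localized square sample has not been derived for any microscopic model.

\medskip

In this Letter we derive the joint limit law of $z_1,z_2,\dots$ for a Hermitian lattice Hamiltonian with random phases. The exponent $1/3$ is confirmed, but both formulae (\ref{old}) acquire logarithmic factors. The result is the Theorem containing (\ref{main})--(\ref{gum}). We first show that blocks of the transfer matrix have exact Laguerre statistics. We then show that its large entries form isolated peaks, each of which supplies one $z_k$, and we find the tail of the height of a peak.

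\medskip

We start with the model. Take a square lattice with $L$ rows and $L$ columns of nodes. Horizontal links point to the right and include the links sticking out at both sides. Vertical links point upwards and join nodes only. Each node carries an independent Haar distributed matrix $U\in U(2)$, indexed by its outgoing and incoming links, as in networks for directed waves \cite{SKR}. Each link $f$ carries two orbitals, and
\[
{\cal H}=\sum_f\epsilon_f|f,+\rangle\langle f,-|\;-\sum_{\rm nodes}\ \sum_{f\,{\rm in},\,f'\,{\rm out}}U_{f'f}|f',+\rangle\langle f,-|\;+\;{\rm h.c.}
\]
Here $\epsilon_f$ equals $\epsilon_h=e^{-\gamma/2}$ on horizontal links and $\epsilon_v=e^{\kappa/2}$ on vertical links, with fixed
\[
\kappa>2,\qquad \gamma>\mu:=\frac{\kappa}{\kappa-1}.
\]
To form the leads, every row is continued in both directions by one-channel nodes with $U=\epsilon_h$. We work at zero energy. This is not in a gap of the infinite lattice: if every $U$ is the rotation with cosine $(1+\epsilon_h\epsilon_v)/(\epsilon_h+\epsilon_v)$, there is a constant solution, and such nodes are approximated on arbitrarily large regions.

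Let $A_{ji}$ be the sum, over directed paths from row $i$ on the left to row $j$ on the right, of the products of the elements of $U$. The matrix $A$ is lower triangular. Let $\psi$ and $\phi$ be the amplitudes on the $-$ and $+$ orbitals of the outer horizontal links. The Schr\"odinger equation gives
\[
\psi_{\rm right}=M\psi_{\rm left},\qquad \phi_{\rm left}=M^\dag\phi_{\rm right},\qquad M_{ji}=e^{\gamma L/2-\kappa(j-i)/2}A_{ji}.
\]
Running waves in the leads have $\phi=\pm{\rm i}\psi$. The transmission matrix is therefore $2(M^{-1}+M^\dag)^{-1}$, and the $z_k$ are the numbers $2|\ln s|$, where $s$ runs over the singular values of $M$.

For a slab of $\ell$ consecutive columns define $A$ in the same way, and put
\[
K_{ji}=e^{-\mu\ell/2-\kappa(j-i)/2}(A^{-1})_{ji}.
\]
The matrix $K$ of a union of adjacent slabs is the product of their matrices. Write $s_1\ge s_2\ge\dots$ for singular values and $2/\xi=\gamma-\mu$. For $\ell=L$ we have $M^{-1}=e^{-L/\xi}K$, so that
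\be\label{zK}
z_k=2L/\xi-2\ln s_k(K)\qquad\hbox{whenever } s_1(K)<e^{L/\xi}.
\ee
The block $A[i,j]$, with indices in $[i,j]$, depends only on these rows of nodes, and its inverse is the same block of $A^{-1}$. We may therefore extend the lattice vertically. Only rows $|r|\le5L$ will be used. Our scales are
\[
\Lambda=\ln L,\quad D=L^{2/3}\Lambda^{1/3},\quad
H=\frac{\kappa^{4/3}}{\kappa-1}L^{1/3}\Big(\frac\Lambda4\Big)^{2/3},\quad b=\frac{2H}{\Lambda},
\]
and we put $\rho=(\kappa-1)^{-2}<1$. Note that $H\asymp D^2/L\asymp\sqrt{D\Lambda}$. An event is {\sl very likely} if its probability is $1-O(L^{-2})$, and {\sl rare} if its probability is $O(L^{-1/3-c})$ for some $c>0$. The constants $c,C$ do not depend on $L$. Integer parts are omitted.

\medskip

Let $\lambda_1(i,j)\ge\lambda_2(i,j)\ge\dots$ be the eigenvalues of $-\ln(A[i,j]^\dag A[i,j])$, and let $n=j-i+1$. The first step uses the correspondence between products and sums of matrices \cite{Kl} and products of truncated unitary matrices \cite{KKS}.

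\smallskip\noindent
{\bf (i)} {\sl Let an interval $[i,j]$ grow by one row at a time, at either end. Its spectra are jointly distributed as those of the nested corners of $\Xi\Xi^\dag$, where $\Xi$ has $\ell$ columns of independent standard complex Gaussian entries.}

\smallskip\noindent{\it Proof.}
Take the rows $1,\dots,n$. At each node the probability $\tau$ of going straight is uniform on $[0,1]$. Change the law by weighting every node of row $r$ with $r\tau^{r-1}$. For one column, $A^\dag A=1-v^\dag v$, where $v$ is the row vector of amplitudes for escaping through the top. Its phases are independent and uniform, and $|v_r|^2=(1-\tau_r)\prod_{r'>r}\tau_{r'}$. Under the new law this is the stick-breaking construction of $n$ coordinates of a uniform unit vector in $\mathbb{C}^{n+1}$. Thus $G=A^\dag A$ is invariant in law under unitary conjugation. Polar decomposition and induction extend this to $\ell$ columns. Given the spectrum of an invariant matrix, the spectra of its corners are uniform on the polytope of interlacing arrays \cite{Bar}.

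Now $G[r,n]=A[r,n]^\dag A[r,n]$ has determinant $\prod_{s\ge r}|A_{ss}|^2$. Hence the original law has density ${\rm const}\times\prod_{r\ge2}(\det G[r,n])^{-1}$ with respect to the new one. This is the Jacobian of the passage to the logarithms of the corner eigenvalues. (Coordinates frozen by a multiple eigenvalue contribute constants.) So under the original law the array $\lambda(r,n)$, $r\ge2$, is uniform given $\lambda(1,n)$. It is therefore distributed as the corner array of an invariant Hermitian matrix. The diagonal entries of that matrix are the successive differences of traces, $-\ln|A_{rr}|^2$, which are independent Gamma$(\ell)$ variables. The Fourier transform of an invariant law is determined on diagonal matrices, so the matrix has the law of $\Xi\Xi^\dag$.

The same density shows that, given $\lambda(1,n)$ and $\lambda(2,n)$, the law of $G[2,n]$ depends on $\lambda(2,n)$ only. This corner determines $A[2,n]$ up to phases of rows and columns, which affect no spectrum. Rotating the lattice by $\pi$ and reversing all links transposes each $U$, so the same holds for removing the last row. Any chain, read downwards, is thus Markov with the transition kernel of the corners of $\Xi\Xi^\dag$. $\Box$

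\smallskip

We need two known facts about this Laguerre ensemble. Put $\lambda_*=(\sqrt n+\sqrt\ell)^2$ and $\sigma=\lambda_*^{2/3}(n\ell)^{-1/6}$.

(F1) Uniformly for $n/\ell$ in a compact subset of $(0,\infty)$ and $1\ll y\ll n^{2/3}$,
\[
\ln\P(\lambda_1\ge\lambda_*+y\sigma)=-(4/3+o(1))\,y^{3/2}.
\]
This is Theorems 1.1(ii) and 1.3(ii) of \cite{BBBK}.

(F2) The number of eigenvalues above any level is a sum of independent Bernoulli variables \cite{HKPV}. For $n/\ell$ in a compact subset of $(0,1)$, its mean differs from the Marchenko--Pastur value by $O(1)$, uniformly in the level \cite{GT}. At the level $\lambda_*-v$ that value is at most $Cv^{3/2}\ell^{-1/2}$, and is of this order for $0<v\le c\ell$.

The Bernoulli representation also gives $\P(\lambda_2>v)\le\frac12[\ln\P(\lambda_1\le v)]^2$. Define
\be\label{Y}
Y_k(i,j)=\lambda_k(i,j)-\kappa(j-i)-\mu\ell=\lambda_k-\lambda_*-(\kappa-1)(\sqrt n-\sqrt{\rho\ell})^2+\kappa .
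\ee
An entry is bounded by the norm, so $F(i,j):=\ln|K_{ji}|^2\le Y_1(i,j)$. Very likely, for all blocks of all slabs with $\ell\ge\sqrt L$,
\be\label{crude}
Y_1\le C\ell^{1/3}\Lambda^{2/3}-c(\sqrt n-\sqrt{\rho\ell})^2 .
\ee
For $\varepsilon\le n/\ell\le1/\varepsilon$ this follows from (F1) and a union bound. Otherwise raise the smaller of $n,\ell$ to $\varepsilon$ times the larger, which increases $\lambda_1$ stochastically. Since $\kappa,\mu>1$, we obtain $Y_1\le-c\max(n,\ell)$ for small $\varepsilon$.

\medskip

Next we control the variation of $Y_k$, using the resampling idea of Corwin and Hammond \cite{CH}.

\smallskip\noindent
{\bf (ii)} {\sl Fix $\eta\in(0,1]$ and $C_0$, and let $\ell=\eta L$. Very likely, for $k=1,2$ and any two blocks with a common end and with sizes $n,n'$ within $C_0D$ of $\rho\ell$,}
\be\label{mod}
|Y_k-Y_k'|\le C\sqrt{(|n-n'|+H)\Lambda}.
\ee

\noindent{\it Proof.}
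Write $Y_k(n)$ and $\lambda_k^{(n)}$ along one chain. Each estimate below fails with probability less than any prescribed power of $L$ once the constants are large, so a union bound over chains and positions is allowed. By (F1), (F2) and Chernoff's bound, $|Y_k(n)|\le CH$ for $|n-\rho\ell|\le(C_0+4)D$.

Let $H\le d\le D$ and condition on the spectra at $n$ and $n+2d$. The intermediate spectra are uniform, subject to $\lambda_{k+1}^{(m+1)}\le\lambda_k^{(m)}\le\lambda_k^{(m+1)}$. The curves $k=1,2$ rise by at most $Cd$. A free curve, that is a uniform increasing sequence with such ends, consists of order statistics. It stays within $h=C\sqrt{d\Lambda}$ of its chord. The uniform law on increasing sequences is stochastically increasing in the end values and in any upper or lower bounds on the terms, as one sees by coupling the heat bath dynamics.

Given the other curves, the first curve has only lower bounds. It therefore stays above its chord minus $h$. The upper bounds $\lambda_2^{(m)}\le\lambda_1^{(m-1)}$ then lie above the second chord minus $2h$. Lower the ends of the second curve by $3h$ and remove its lower bounds. A free curve with these ends obeys the upper bounds with overwhelming probability, so the second curve stays above its chord minus $4h$. For $k=1,2$ we get
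\[
Y_k(n+d)-Y_k(n)\ge\tfrac12[Y_k(n+2d)-Y_k(n)]-C\sqrt{d\Lambda}.
\]
Iterate until the step reaches $D$. This gives $Y_k(n+d)-Y_k(n)\ge-CHd/D-C\sqrt{d\Lambda}\ge-C\sqrt{d\Lambda}$. The same holds for steps to the left, which proves (\ref{mod}) for $H\le|n-n'|\le D$. Smaller distances follow by the triangle inequality, and larger ones from $|Y_k|\le CH$. $\Box$

\smallskip

Put $w=\delta D$. We fix $\delta<1/10$ so small that, for $\ell=L$, (\ref{mod}) makes $Y_1$ vary by at most $0.01H$ when $i$ and $j$ each range over $4w+1$ rows with $|n-\rho L|\le D$. From now on $B$ denotes an interval of $O(D\Lambda^3)$ rows.

\smallskip\noindent
{\bf (iii)} {\sl For $\ell=\eta L$, fixed $y>0$ and $k=1,2$,
\be\label{tail}
\P\Big(\max_{i\in B,\,j}Y_k(i,j)>yH\Big)\le L^{-ky^{3/2}/(3\sqrt\eta)+o(1)}+O(L^{-2}).
\ee
If $\eta=1$ and the maximum is restricted to $|j-i-\rho L|\ge w$, then $y$ on the right may be replaced by $y+c\delta^2$. For a single block with $\ell=L$ and $n=\rho L$, $\P(Y_1>yH)=L^{-y^{3/2}/3+o(1)}$.}

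\smallskip\noindent{\it Proof.}
By (\ref{crude}) only $|n-\rho\ell|\le CD$ matters. By (\ref{mod}), passing to a grid of mesh $D/\Lambda$ changes the maximum by $o(H)$. The grid has $L^{o(1)}$ points. On it $\sigma\sim\kappa^{4/3}(\kappa-1)^{-1}\ell^{1/3}$, so $\frac43(yH/\sigma)^{3/2}\sim y^{3/2}\Lambda/(3\sqrt\eta)$. Apply (F1) and the bound on $\lambda_2$ stated after (F2). In the restricted case the square in (\ref{Y}) contributes at least $c\delta^2H$. $\Box$

\medskip

We now show that distant parts of the sample decouple. Removing paths can undo cancellations, so the truncation is made one scale at a time.

\smallskip\noindent
{\bf (iv)} {\sl For $\ell=\eta L$ there is a matrix $\hat K$, defined covariantly under vertical shifts, such that very likely $|K_{ji}-\hat K_{ji}|\le e^{-H}$ for all $i,j$. Its columns $i$ and $i'$ depend on disjoint sets of nodes when $|i-i'|>C_1\sqrt\eta\,D$. The constant $C_1$ does not depend on $\eta$.}

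\smallskip\noindent{\it Proof.}
Bisect the slab repeatedly, until the pieces have length of order $D/\Lambda$. For a piece of length $m$, let $\Pi$ delete the entries with $|j-i-\rho m|>R\sqrt{mH}$. Put $\hat K=\Pi K$ on the smallest pieces. On a piece with $K=K''K'$ put $\hat K=\Pi(\hat K''\hat K')$.

By (\ref{crude}), the deleted entries of $K$ are at most $e^{-cR^2H}$ for large $R$, and all entries are at most $\exp(Cm^{1/3}\Lambda^{2/3})$. As long as the entrywise errors are below $1$, passing from two halves to their union multiplies the error by at most $CL\exp(Cm^{1/3}\Lambda^{2/3})$ and adds $e^{-cR^2H}$. The product of these factors over all generations is at most $e^{CH}$, with $C$ independent of $R$. A large $R$ gives the error bound.

Any boundary between smallest pieces is reached from the starting side through at most one piece of each generation. In every term of $\hat K_{ji}$, the row at such a boundary is therefore within $\sum R\sqrt{mH}\le C\sqrt{\ell H}$ of the line of slope $\rho$ starting at $i$. Within a smallest piece only $O(D/\Lambda)$ further rows are used. Since $\sqrt{\ell H}\asymp\sqrt\eta\,D$, the claim follows. $\Box$

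\smallskip

For a set $I$ of rows let $X(I)=\max\{F(i,j):i\in I,\ 0\le j-i<L\}$, with $\ell=L$. Call an entry {\sl high} if $F(i,j)>(1-c_0)H$, and call $i$ its starting row.

\smallskip\noindent
{\bf (v)} {\sl If $c_0\in(0,0.01)$ is small enough, both of the following events are rare: a high entry starts in $B$ and has $|j-i-\rho L|\ge w$; two high entries start in $B$ at a distance of at least $w$.}

\smallskip\noindent{\it Proof.}
The first event is covered by (iii). For the second, choose $\eta$ with $C_1\sqrt\eta<\delta/4$. Write $K=K''K'$, where $K'$ belongs to a slab of length $\eta L$, and put $x=1-c_0$. If $(i,j)$ is high, then $F'(i,r)+F''(r,j)>xH-2\Lambda$ for some row $r$. By (\ref{crude}), $r$ lies in a deterministic interval $B''$ of length $|B|+O(D)$.

Divide $B$ into $L^{o(1)}$ intervals of length $w/3$. Two starting rows at distance at least $w$ belong to intervals that are at least $w/3$ apart. Let $X_1',X_2'$ be the positive parts of the maxima of $\ln|\hat K'_{ri}|^2$ over $i$ in these two intervals and all $r$. Let $X''$ be the positive part of the maximum of $F''$ over starting rows in $B''$. These three variables are independent by (iv), and
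\[
\min(X_1',X_2')+X''\ge xH-3\Lambda .
\]
Split according to the value of $X''/H$ and use (\ref{tail}). The probability is at most $L^{-Q+o(1)}+O(L^{-1})$, where
\[
Q=\min_{0\le y\le x}\Big[\frac{2y^{3/2}}{3\sqrt\eta}+\frac{(x-y)^{3/2}}{3\sqrt{1-\eta}}\Big]=\frac{x^{3/2}}{3\sqrt{1-3\eta/4}} .
\]
This exceeds $1/3$ when $c_0$ is small. $\Box$

\medskip

We turn to a single peak. Let $I=[i_0,i_1]$ have $w$ or $2w$ rows, and let $J=[j_0,j_1]$ consist of the rows within $w$ of $I+\rho L$. We call $\Omega=I\times J$ the window of $I$, and put
\[
Z=\max_{i\in I}Y_1(i,j_0)+\max_{j\in J}Y_1(i_0,j)-Y_1(i_0,j_0).
\]
Very likely $|Z-Y_1|\le0.02H$ throughout $\Omega$.

\smallskip\noindent
{\bf (vi)} {\sl Outside a rare event, if $X(I)$ or $Z$ exceeds $(1-c_0)H$, then $X(I)=Z+O(\Lambda)$, and the restriction of $K$ to $\Omega$ has $s_2\le e^{-0.07H}s_1$.}

\smallskip\noindent{\it Proof.}
By (v) we may assume that all high entries starting in $I$ lie in $\Omega$. Then $Y_1\ge0.97H$ on $\Omega$. By (\ref{tail}) we may also assume $Y_2\le0.8H$ on $\Omega$, because $\frac23(0.8)^{3/2}>\frac13$.

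Deleting a row and column of $\Xi\Xi^\dag$ lowers $\lambda_1$ by at least $(\lambda_1-\lambda_2)\zeta$. Here $\zeta$, the squared modulus of the deleted component of the top eigenvector, has the law Beta$(1,n-1)$. By (i), therefore, very likely the removal of either end from any block of $\Omega$ lowers $\lambda_1$ by at least $2L^{-6}$.

Write $A[i,j]^{-1}=s_1uv^\dag+O(s_2)$ with unit vectors $u,v$. Here $s_2/s_1\le e^{-0.08H}$. By triangularity, removing the end $i$ amounts to deleting the column $i$. This leaves a norm of at least $s_1\sqrt{1-|v_i|^2}-s_2$, and so $|v_i|^2\ge L^{-6}$. Likewise $|u_j|^2\ge L^{-6}$. The corner entry is then at least $L^{-7}s_1$ in modulus, that is,
\be\label{corner}
Y_1-14\Lambda\le F\le Y_1\qquad\hbox{on }\Omega .
\ee
A $2\times2$ minor is at most $s_1s_2$, so
\[
|K_{ji}K_{j-1,i+1}-K_{j,i+1}K_{j-1,i}|\le e^{\kappa+[Y_1(i,j)+Y_2(i,j)]/2}.
\]
By (\ref{corner}), the ratio of the two products on the left is $1+O(L^{14}e^{-0.085H})$. Multiplying such ratios over a rectangle gives
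\[
K_{ji}=\frac{K_{ji_0}K_{j_0i}}{K_{j_0i_0}}\,\big(1+O(e^{-0.08H})\big)\qquad\hbox{on }\Omega .
\]
Together with (\ref{corner}), this gives both assertions. $\Box$

\smallskip

The tail bounds (iii) are accurate only to factors $L^{o(1)}$, which is not enough to see the scale $b$. The next step upgrades them.

\smallskip\noindent
{\bf (vii)} {\sl If $u=(1+o(1))H$, then $\P(X(I)>u)=L^{-1/3+o(1)}$ and, for fixed real $x$,}
\be\label{ratio}
\frac{\P(X(I)>u+xb)}{\P(X(I)>u)}\to e^{-x}.
\ee

\noindent{\it Proof.}
We have $Z\ge Y_1(i_0,j)$ for every $j\in J$. With (iii) and (vi) this shows that, for $y$ in a small neighbourhood of $1$,
\be\label{Ztail}
\P(Z>yH)=L^{-y^{3/2}/3+o(1)} .
\ee
By (vi) and $\Lambda=o(b)$, it suffices to prove (\ref{ratio}) for $Z$.

Consider the chain that starts at $[i_1,j_0]$, lowers $i$ to $i_0$ and then raises $j$ to $j_1$. Its sizes run from $n_0$ to $n_1<L$, and it contains every block that occurs in $Z$. By (i), its spectra have the density
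\[
{\rm const}\times V(\lambda^{(n_0)})\,V(\lambda^{(n_1)})\prod_k(\lambda_k^{(n_1)})^{L-n_1}e^{-\lambda_k^{(n_1)}}
\]
on interlacing arrays, where $V$ is the Vandermonde determinant. Condition on all $\lambda_k^{(n)}$ with $k\ge2$ and on the increments of $\lambda_1^{(n)}$. What remains is a common shift of the top curve, which shifts $Z$ by the same amount. Let $\varphi$ be the conditional density of $Z$.

Call the conditioning {\sl good} if two requirements hold. First, $Y_2\le0.8H$ and $|Y_1-Z|\le0.02H$ along the chain. Second, for $n=n_0,n_1$ and all $m\ge0$, at most $C2^{3m/2}\Lambda$ of the eigenvalues with $k\ge2$ exceed $\lambda_*-2^mH$. By (ii), (iii) and (F2), the complement is rare.

For a good conditioning and $Z\ge0.95H$, the top curve is more than $0.1H$ above the second, so no interlacing constraint is active. It also lies above $\lambda_*$. Summing over the dyadic shells, we obtain
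\[
0\le-(\ln\varphi)''=\sum_{n=n_0,n_1}\sum_{k\ge2}\frac1{(\lambda_1^{(n)}-\lambda_k^{(n)})^2}+\frac{L-n_1}{(\lambda_1^{(n_1)})^2}\le\frac{C\Lambda}{H^2}.
\]
Put $h=-b(\ln\varphi)'(u)$ and fix a small $\theta>0$. On $[u-3\theta H,u+3\theta H]$ we then have $-b(\ln\varphi)'=h+O(\theta)$. A shift by $\theta H=\theta\Lambda b/2$ within this interval multiplies $\varphi$ by $L^{-\theta h/2+O(\theta^2)}$.

Consider the event that the conditioning is good and $u-|x|b\le Z\le u+\theta H$. On its part with $h<1-\sqrt\theta$, shift $Z$ up by $\theta H$. On its part with $h>1+\sqrt\theta$, shift $Z$ down by $\theta H$. By (\ref{Ztail}) the probabilities of these two parts are at most
\[
L^{\pm\theta(1\mp\sqrt\theta)/2-(1\pm\theta)^{3/2}/3+O(\theta^2)+o(1)}\le L^{-1/3-\theta^{3/2}/2+O(\theta^2)+o(1)} .
\]
Both are rare for small $\theta$. So is the event $Z>u+\theta H-|x|b$. For the remaining conditionings,
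\[
\varphi(v+xb)=e^{-x+O(\sqrt\theta)}\varphi(v),\qquad u\le v\le u+\theta H .
\]
Integrate over $v$ and average. Rare events are negligible compared with $\P(Z>u)=L^{-1/3+o(1)}$, so letting $\theta\to0$ proves (\ref{ratio}). $\Box$

\medskip

It remains to count the peaks. Divide the rows $1\le i\le(1-\rho)L$ into $N_c=L^{1/3+o(1)}$ cells $I_m$ of length $w$, and write $X_m=X(I_m)$. Put
\[
p(u)=\P(X_1>u),\qquad q(u)=\P(X_1>u\ge X_2)=\P(X(I_1\cup I_2)>u)-p(u).
\]
Let $u>(1-c_0)H$. The probability that at least one of three consecutive cells exceeds $u$ is at most $p+2q$. By (v), it is at least $2p$ minus the probability of a rare event. Up to such a term, then, $p/2\le q\le p$. Applying (vii) to one cell and to two cells gives $q(u+xb)/q(u)\to e^{-x}$ for $u=(1+o(1))H$. Moreover $q$ is continuous, and $q(yH)=L^{-y^{3/2}/3+o(1)}$ for $y$ near $1$, by (vi) and (\ref{Ztail}). We can therefore choose
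\[
u_L=(1+o(1))H\qquad\hbox{with}\qquad N_c\,q(u_L)=1 .
\]

Collect the cells into groups $B$ of $\Lambda^2$ cells, separated by stretches of $\Lambda$ cells, and let $u=u_L+xb$. By (v), outside a rare event at most one $m$ in a group has $X_m>u\ge X_{m+1}$. Such an $m$ implies $X(B)>u$. Conversely, if $X(B)>u$, either such an $m$ exists or the cell following the group exceeds $u$. Hence
\[
\P(X(B)>u)=(1+o(1))\,\Lambda^2q(u)=(1+o(1))\,e^{-x}\Lambda^2/N_c .
\]
The cells outside the groups form a vanishing fraction, so with probability tending to $1$ none of them exceeds $u$. By (iv), replacing $K$ by $\hat K$ changes every positive $X(B)$ by $o(1)$, and makes these maxima independent and identically distributed. There are $(1+o(1))N_c/\Lambda^2$ groups. Consequently the points $(X(B)-u_L)/b$ converge, on every half-line $(x,\infty)$, to the Poisson process of intensity $e^{-x}dx$.

Finally we pass to singular values. A union of $L^{1/3+o(1)}$ rare events has vanishing probability. So does the presence of a high entry starting within $O(w)$ of the rows $1$ and $(1-\rho)L$. Outside these events, (v) shows that the high entries of the $L\times L$ matrix $K$ form clusters, and each cluster lies in the window of two adjacent cells. Distinct clusters are at least $D\Lambda^3$ apart. Their windows thus have disjoint rows and columns, and a group meets at most one cluster.

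By (\ref{tail}) we may also assume $F\le1.01H$ everywhere. Then (vi) expresses $K$ as a direct sum of rank one matrices, one for each cluster, plus a remainder of norm at most $CLe^{(1-c_0)H/2}$. The norm of each summand equals the largest entry of its cluster, up to a factor $L$. By Weyl's inequality, for each fixed $k$, $2\ln s_k(K)$ equals the $k$th largest $X(B)$ up to $O(\Lambda)=o(b)$. The condition in (\ref{zK}) holds, and we have proved the following.

\smallskip\noindent
{\bf Theorem.} {\sl Let $\kappa>2$, $\gamma>\kappa/(\kappa-1)$ and $2/\xi=\gamma-\kappa/(\kappa-1)$. Let $\Gamma_k$ be the partial sums of independent exponential variables of mean $1$. There are numbers $u_L=(1+o(1))H$ such that, for every fixed $m$, as $L\to\infty$,
\be\label{main}
\Big(\frac{z_k-2L/\xi+u_L}{b}\Big)_{k\le m}\longrightarrow(\ln\Gamma_k)_{k\le m}
\ee
in distribution. In particular, with $o(1)$ tending to zero in probability,
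\be\label{z1}
z_1=\frac{2L}{\xi}-(1+o(1))\,\frac{\kappa^{4/3}}{\kappa-1}\,L^{1/3}\Big(\frac{\ln L}4\Big)^{2/3},
\ee
and for $x\ge0$
\be\label{gap}
\P\Big(z_2-z_1>x\,\frac{\kappa^{4/3}}{\kappa-1}\Big(\frac{L}{2\ln L}\Big)^{1/3}\Big)\to e^{-x}.
\ee
Since $\ln g=-z_1+O(\ln L)$, for real $x$ we also have}
\be\label{gum}
\P\big(\ln g+2L/\xi-u_L\le xb\big)\to\exp(-e^{-x}).
\ee

\medskip

Formulae (\ref{z1}) and (\ref{gap}) replace (\ref{old}), and they describe typical samples. The gap is $L^{1/3+o(1)}$ in probability, which excludes logarithmic growth in this model, yet it is $o(L^{1/3})$. The logarithms arise because the sample contains about $L^{1/3}$ nearly independent channels, and the leads select the best of them.

The local exponent of the gap scale is $d\ln b/d\ln L=\frac13-\frac1{3\ln L}$. The value $0.31$ fitted in \cite{M} deviates from $1/3$ in the same direction. We claim no quantitative comparison, since the models differ and we have no rate of convergence.

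The higher levels also differ from those of (\ref{ens}). By (\ref{main}), the rescaled gaps $(z_{k+1}-z_k)/b$ become independent exponential variables of mean $1/k$. Thus $z_k-z_1$ grows like $b\ln k$, whereas the Bessel zeros of \cite{M} give $k^{2/3}L^{1/3}$. No level repulsion survives on the scale $b$, although each block obeys the Laguerre ensemble with $\beta=2$.

\medskip

In conclusion, we have obtained the limiting law of the lower edge of the transmission spectrum for a square insulator, starting from its Hamiltonian and keeping all interference. The model is anisotropic and chiral, and it is considered at zero energy. The centering $u_L$ is explicit only to leading order. We have not proved the result for the Anderson model with diagonal disorder, where statement (i) is unavailable. We conjecture that (\ref{main})--(\ref{gum}) hold there as well, with other constants.

\end{document}
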